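\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bint}{\int^{*}}

\title[A Short Proof for Lines of Seven Points]{A Short Proof in Euclidean Ramsey Theory for Lines of Seven Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic problem of Euclidean Ramsey theory is to find the longest unit-spaced blue line that is forced in a red--blue coloring of the plane with no two red points at distance one. Hoff, Hu, and Liu recently proved that seven points are forced. Their argument depends on a rigidity theorem from OpenAI's work on the Hadwiger--Nelson problem and on a computer-generated inequality with $171$ coefficients. We give a proof that needs neither. In place of the rigidity theorem, we show directly, using Chebyshev polynomials and van der Corput's inequality, that every radial positive-definite function on the plane, measurable or not, is a Bessel integral away from the origin. In place of the computer-generated inequality, we use one with nine coefficients and prove it by discharging. The only numerical step left is an upper bound for a sum of ten Bessel functions of one variable.
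\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Euclidean Ramsey theory studies the finite patterns that no coloring of Euclidean space can avoid. Let $\ell_m$ be a set of $m$ collinear points with unit spacing. The notation $\mathbb E^2\to(\ell_2,\ell_m)$ means that whenever the plane is colored red and blue, there is a red copy of $\ell_2$ or a blue copy of $\ell_m$. The color classes are arbitrary sets.

\subsection{Lines}

The relation $\mathbb E^2\to(\ell_2,\ell_m)$ was established for $m=4$ by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{Erdos}, and for $m=5$ by Tsaturian \cite{Tsaturian}. It fails for $m=10^{10}$ by work of Conlon and Fox \cite{ConlonFox}, and for $m=6330$ by work of Currier, Mody, Xie, and Zhang \cite{CMXZ}. The best positive result is due to Hoff, Hu, and Liu \cite{HHL}, and the purpose of this paper is to prove it more simply.

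\begin{theorem}[Hoff, Hu, and Liu]\label{thm:main}
$\mathbb E^2\to(\ell_2,\ell_7)$.
\end{theorem}

\subsection{Positive-definite functions}

Call $\phi:[0,\infty)\to\R$ \emph{positive definite on the plane} if $\sum_{i,j}c_ic_j\phi(|x_i-x_j|)\ge0$ for every finite choice of $x_i\in\R^2$ and $c_i\in\R$. No continuity or measurability is assumed. Write $J_0(x)=\frac1{2\pi}\int_0^{2\pi}\cos(x\cos\theta)\,d\theta$ for the Bessel function of order zero. We prove:

\begin{theorem}\label{thm:bessel}
If $\phi$ is positive definite on the plane, then there is a nonnegative Borel measure $\nu$ on $[0,\infty)$, of mass at most $\phi(0)$, such that
\[
\phi(r)=\int J_0(rt)\,d\nu(t)\qquad(r>0).
\]
\end{theorem}

For continuous $\phi$ this is due to Schoenberg \cite{Schoenberg}, and for measurable $\phi$ to Crum \cite{Crum}. Without measurability, the corresponding statement for points with algebraic coordinates is deduced in \cite[Section~2.2]{HHL} from OpenAI's rigidity theorem \cite[Theorem~2.3]{OpenAI}. The proof of that theorem, as summarized in \cite{Xie}, uses a Furstenberg--Zimmer tower, a transfinite argument, multiple ergodic averages, and a lemma on number fields. Davies \cite{Davies} removes measurability from related coloring problems in dimension at least four, by an arithmetic method. Our proof of Theorem~\ref{thm:bessel} relies on none of these works. It quotes only Bochner's theorem and the existence of an invariant mean on an abelian group.

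\subsection{Methods}

We keep the plan of \cite{HHL}, which builds on the averaging and Fourier methods of Sz\'ekely \cite{Szekely} and of de Oliveira Filho and Vallentin \cite{OV}. Averaging a hypothetical coloring gives a positive-definite pair correlation. An inequality on two adjacent rows of the triangular lattice bounds a combination of its values from below, and the Bessel representation bounds the same combination from above. The choice of these two rows is also taken from \cite{HHL}, whose coefficients were the starting point for ours. Table~\ref{tab:compare} lists what changes.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Step & In \cite{HHL} & Here\\
\midrule
Removing measurability & quoted from \cite{OpenAI} & proved in Section~\ref{sec:fourier}\\
Local inequality & $171$ coefficients, $751$ colorings & $9$ coefficients, discharging\\
Numerical kernel bound & $14$ Bessel terms on $[0,100]$ & $10$ Bessel terms on $[0,53]$\\
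\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

The idea behind Theorem~\ref{thm:bessel} is as follows. Split off the continuous part of $\phi$, and view the remainder as a function of \emph{squared} distance. We show that it averages to zero along every nonconstant polynomial. The squared distances between the points $re^{i\theta},\ldots,re^{iN\theta}$ are polynomials in $\cos\theta$, so the Hilbert space vectors attached to these points are orthogonal on average. They all have the same inner product with the vector attached to the origin, and letting $N\to\infty$ shows that this inner product is zero.

Several standard devices enter. The splitting goes back to de Leeuw and Glicksberg \cite{dLG} and is also used in \cite{OpenAI}. Lemma~\ref{lem:weyl} is a local form of Weyl's equidistribution theorem, proved by van der Corput's method in Hilbert space (see \cite{Bergelson}). The averaging in Lemma~\ref{lem:square} is the usual way to write a Herz--Schur multiplier on an amenable group as a matrix coefficient (see \cite{BF}).

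For the local inequality, we use the whole infinite strip instead of a finite piece of it. A coloring is then a sequence of gaps, and weight can be moved freely along this sequence. A similar telescoping is applied to single lines in higher dimensions in \cite[Section~5]{HHL}.

\section{Fourier analysis without measurability}\label{sec:fourier}

\subsection{Invariant means}

A \emph{mean} on a group is a positive linear functional $M$ on its bounded real functions with $M(1)=1$. Every solvable group has a mean invariant under right translations \cite[Theorem~G.2.1 and Proposition~G.2.2]{Bekka}.

Fix such a mean on $\R/\Z$. For a bounded function $F$ on $\R$ with bounded support, let $\bint F(x)\,dx$ be the mean of $x\mapsto\sum_{n\in\Z}F(x+n)$. This is Banach's integral \cite{Banach}. It is positive, linear, and translation invariant, and it gives $\one_{[0,1)}$ the value $1$. It therefore gives every interval its length and extends the Riemann integral.

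All Hilbert spaces below are real. If $F$ takes values in a Hilbert space, define $\bint F$ by $\langle\bint F,b\rangle=\bint\langle F,b\rangle$ for all vectors $b$. This integral commutes with bounded operators, lies in every closed subspace containing the values of $F$, and satisfies $\|\bint F\|\le\bint\|F\|$. By Cauchy--Schwarz, if $F$ is supported in an interval of length $L$, then
\begin{equation}\label{eq:cs}
\Bigl\|\bint F\Bigr\|^2\le L\bint\|F\|^2.
\end{equation}

\subsection{Averages along polynomials}

A \emph{representation} of $\R^d$ on a Hilbert space $H$ is a homomorphism $z\mapsto T_z$ into the orthogonal group of $H$, not necessarily continuous. Let $H_c$ be the set of $v\in H$ for which $z\mapsto T_zv$ is norm continuous. This is a closed invariant subspace, so $H_c^\perp$ is invariant too. We write $C_c(\R)$ for the continuous real functions of compact support.

\begin{lemma}\label{lem:weyl}
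Let $U$ be a representation of $\R$ on $H$, and let $a\in H_c^\perp$. For every $g\in C_c(\R)$ and every nonconstant real polynomial $P$,
\[
I:=\bint g(x)\,U_{P(x)}a\,dx=0.
\]
\end{lemma}

\begin{proof}
We use induction on the degree. If $P(x)=\alpha x+\beta$, translation invariance gives
\[
U_sI=\bint g(x-s/\alpha)\,U_{P(x)}a\,dx,
\]
which is norm continuous in $s$ because $g\in C_c(\R)$. Hence $I\in H_c\cap H_c^\perp=\{0\}$.

Now let $\deg P\ge2$, and choose distinct $h_1,\ldots,h_N\in[0,1]$. The value of $I$ is unchanged if we replace the integrand by the average of its translates by $h_1,\ldots,h_N$. By \eqref{eq:cs}, with $L$ depending only on $g$,
\[
\|I\|^2\le\frac L{N^2}\sum_{j,k=1}^N\bint g(x+h_j)g(x+h_k)\,
\bigl\langle U_{P(x+h_j)-P(x+h_k)}a,a\bigr\rangle\,dx.
\]
For $j\ne k$, the polynomial $P(x+h_j)-P(x+h_k)$ has degree $\deg P-1$, so the term vanishes by induction. The diagonal terms leave $\|I\|^2\le L\|a\|^2N^{-1}\int g^2$. Let $N\to\infty$.
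\end{proof}

The next lemma carries this cancellation over to the squared distance.

\begin{lemma}\label{lem:square}
Let $T$ be a representation of $\R^2$ on $H$, and suppose that $w\in H_c^\perp$ satisfies $\langle T_zw,w\rangle=f(|z|^2)$ for some $f:[0,\infty)\to\R$ and all $z\in\R^2$. If $g\in C_c(\R)$ and $P$ is a nonconstant real polynomial that is positive on the support of $g$, then
\[
\bint g(x)f(P(x))\,dx=0.
\]
\end{lemma}

\begin{proof}
Fix $L>0$. Give the bounded functions $\R\to H$ of bounded support the form $\bint\langle a(h),b(h)\rangle\,dh$. Dividing out the null vectors and completing gives a Hilbert space $\mathcal H$, on which $(U_sa)(h)=a(h+s)$ is a representation of $\R$. Put
\[
a(h)=T_{(\sqrt h,\,0)}w\quad(0\le h\le L),\qquad
b(h)=T_{(0,\sqrt{-h})}w\quad(-L\le h\le0),
\]
and let both functions be zero elsewhere. Let $0\le s\le L$. By Pythagoras' theorem, $\langle a(h+s),b(h)\rangle$ equals $f(s)$ for $-s\le h\le0$, and it is zero for other $h$. Thus
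\[
\langle U_sa,b\rangle=sf(s)\qquad(0\le s\le L).
\]
Write $a=a_c+a'$ with $a_c\in\mathcal H_c$ and $a'\in\mathcal H_c^\perp$. The function $k(s)=\langle U_sa_c,b\rangle/s$ is continuous for $s>0$. Lemma~\ref{lem:weyl}, applied to $a'$ with the weight $g/P$, gives
\begin{equation}\label{eq:k}
\bint g(x)f(P(x))\,dx=\int g(x)k(P(x))\,dx
\end{equation}
whenever $P$ is nonconstant and $0<P<L$ on the support of $g$. Since $L$ is arbitrary, it remains to show that $k=0$ on $(0,L)$.

For $g_1,g_2\in C_c(\R)$, consider the vector
\[
\bint g_2(y)\bint g_1(x)\,T_{(x,y)}w\,dx\,dy.
\]
Applying $T_z$ to it only translates $g_1$ and $g_2$. As in the linear case of Lemma~\ref{lem:weyl}, it therefore lies in $H_c\cap H_c^\perp$ and is zero. Fix $s\in(0,L)$, and let $g_1$ and $g_2$ be nonnegative, of integral one, and supported near $\sqrt s$ and $0$, respectively. Take the inner product with $w$, and apply \eqref{eq:k} with $P(x)=x^2+y^2$ for each fixed $y$. We obtain
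\[
\iint g_1(x)g_2(y)\,k(x^2+y^2)\,dx\,dy=0.
\]
Shrinking the two supports gives $k(s)=0$.
\end{proof}

\subsection{Fourier representation in the plane}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
Since $\phi$ is positive definite on the plane, there is a Hilbert space $H$, densely spanned by vectors $v_x$ $(x\in\R^2)$, with $\langle v_x,v_y\rangle=\phi(|x-y|)$. Each isometry $\gamma$ of the plane induces an orthogonal map $v_x\mapsto v_{\gamma x}$. In particular, the translations give a representation $T$ of $\R^2$.

Write $v_0=u+w$ with $u\in H_c$ and $w\in H_c^\perp$. Rotations about the origin fix $v_0$, and they preserve $H_c$ because they conjugate translations to translations. So they fix $u$ and $w$, and both terms on the right of
\[
\phi(|z|)=\langle T_zu,u\rangle+\langle T_zw,w\rangle
\]
depend only on $|z|$.

The first term is a continuous positive-definite function on $\R^2$. By Bochner's theorem \cite[Theorem~4.19]{Folland}, it equals $\int e^{i\xi\cdot z}\,d\mu(\xi)$ for a nonnegative measure $\mu$ of mass $\|u\|^2\le\phi(0)$. Averaging over the direction of $z$ turns it into $\int J_0(|z|t)\,d\nu(t)$, where $\nu$ is the image of $\mu$ under $\xi\mapsto|\xi|$.

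Write the second term as $f(|z|^2)$. We must show that $f(r^2)=0$ for $r>0$. Identify $\R^2$ with $\mathbb C$. Given $x\in(-1,1)$, let $\theta=\arccos x$ and $z_n=re^{in\theta}$ for $1\le n\le N$. Then
\[
|z_m-z_n|^2=2r^2\bigl(1-Q_{|m-n|}(x)\bigr),
\]
where $Q_j$ is the Chebyshev polynomial of degree $j$, defined by $Q_j(\cos\theta)=\cos j\theta$. Each $z_n$ has modulus $r$, so Cauchy--Schwarz gives
\[
f(r^2)^2=\Bigl\langle\frac1N\sum_{n=1}^NT_{z_n}w,\,w\Bigr\rangle^2
\le\frac{f(0)}{N^2}\sum_{m,n=1}^Nf\Bigl(2r^2\bigl(1-Q_{|m-n|}(x)\bigr)\Bigr).
\]
Choose a nonnegative $g\in C_c(\R)$ of integral one whose support lies in $(-1,1)$ and avoids the finitely many points where one of $Q_1,\ldots,Q_{N-1}$ equals $1$. Multiply the inequality by $g(x)$ and apply $\bint$. Every term with $m\ne n$ vanishes by Lemma~\ref{lem:square}, leaving $f(r^2)^2\le f(0)^2/N$. Let $N\to\infty$.
\end{proof}

\section{Two-colorings of the plane}\label{sec:plane}

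For $n\in\Z$, let $p_n=\bigl(n/2,(-1)^n\sqrt3/4\bigr)$. These points form the strip in Figure~\ref{fig:strip}, with the even indices in one row and the odd indices in the other. The distance $\rho_d=|p_{n+d}-p_n|$ is $d/2$ for even $d$ and $\frac12\sqrt{d^2+3}$ for odd $d$. In particular, $\rho_1=\rho_2=1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \j in {0,...,6}{
  \draw[black!55] (\j,0.866)--(\j+0.5,0)--(\j+1,0.866);
}
\draw (-0.4,0.866)--(7.4,0.866);
\draw (0.1,0)--(6.9,0);
\foreach \n in {0,2,...,14}{
  \fill (\n/2,0.866) circle (1.5pt);
  \node[above,font=\scriptsize] at (\n/2,0.866) {$p_{\n}$};
}
\foreach \n in {1,3,...,13}{
  \fill (\n/2,0) circle (1.5pt);
  \node[below,font=\scriptsize] at (\n/2,0) {$p_{\n}$};
}
\end{tikzpicture}
\caption{Part of the strip. Adjacent points are at distance one.}
\label{fig:strip}
\end{figure}

We use the following coefficients, with $A_d=0$ for all other $d\ge1$:
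\[
\begin{array}{c|rrrrrrrrrr}
d&1&3&4&5&6&7&8&9&11&14\\
\hline
\rho_d&1&\sqrt3&2&\sqrt7&3&\sqrt{13}&4&\sqrt{21}&\sqrt{31}&7\\
A_d&-9.2&12&-11&5&-10&6&-2&7&5&2
\end{array}
\]
The coefficient $A_1$ plays no part in the next lemma, since no two red points are at distance one. It is chosen for Proposition~\ref{prop:kernel}.

\begin{lemma}\label{lem:local}
There is an absolute constant $c$ with the following property. Color the strip with no red $\ell_2$ and no blue $\ell_7$, and let $r_n\in\{0,1\}$ indicate whether $p_n$ is red. Then for every $N\ge1$,
\begin{equation}\label{eq:local}
\sum_{n=1}^N\Bigl(\sum_dA_d\,r_nr_{n+d}-5r_n\Bigr)\ge-c.
\end{equation}
\end{lemma}

\begin{proof}
List the red indices in increasing order, and call their successive differences \emph{gaps}. Every gap is at least $3$. A \emph{run} is a string of consecutive gaps, which we write as a word; for example, $343$ is a run with sum $10$. Give a run with sum $d$ the weight $A_d$, reduced by $5$ if the run is a single gap. The left side of \eqref{eq:local} is the total weight of the runs that begin in $[1,N]$. Runs of nonzero weight have sum at most $14$. So it suffices to redistribute the weight, moving bounded amounts over bounded distances, until nothing negative remains.

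\smallskip
\emph{Blocks.} A gap is odd exactly when it crosses from one row to the other. A \emph{block} is a run consisting of two successive odd gaps and the even gaps between them. Its ends are consecutive red points of one row. Since there is no blue $\ell_7$, its sum is at most $14$. Each even gap lies in one block, and each odd gap lies in two.

Let each block collect the weight of all runs it contains, except its two odd gaps taken singly. No run is collected twice. A block of two gaps with sum $d$ has weight $A_d$, which is negative only for $33$, $35$, and $53$. Up to reversal, these and all longer blocks are:
\[
\begin{array}{c|rrrrrrrrrr}
\text{block}&33&35&343&345&347&545&363&365&383&3443\\
\hline
\text{weight}&-10&-2&-4&-3&-3&0&-1&-1&5&-10
\end{array}
\]
For instance, $3443$ collects the runs $4,4,34,43,44,344,443,3443$, whose weights add up to $-16-16+6+6-2+5+5+2=-10$.

Every uncollected run has nonnegative weight. Indeed, the single gaps $3,5,7,9,11$ have weights $7,0,1,2,0$. Any other uncollected run has an odd gap in its interior, and so has sum at least $9$.

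\smallskip
\emph{Payments.} Each gap $3$ now pays both of its blocks. The amount depends on how the block continues, read away from that gap:
\[
\begin{array}{c|ccccc}
\text{continuation}&3&44&\text{a single }4&5&6\text{ or more}\\
\hline
\text{payment}&6&5&3&2&1
\end{array}
\]
There is one exception: the payment to a block $33$ is $4$ instead of $6$ if the paying gap has a $4$ on its other side. If this happens at both ends of the block, then the block also takes the weight $2$ of the surrounding run $4334$. Thus a block $33$ receives $6+6$, $6+4$, or $4+4+2$. Comparing the two tables, we see that every block is now nonnegative.

It remains to consider the gaps equal to $3$, each of which started with weight $7$. Up to reversal, such a gap pays more than $7$ only in the following cases. In each case it covers the excess by taking the weight of an uncollected run, in which it is the underlined gap.
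\[
\begin{array}{cccc}
\toprule
\text{the two continuations}&\text{total paid}&\text{run taken}&\text{its weight}\\
\midrule
3\text{ and }3&12&3\underline33&7\\
3\text{ and }44&9&3\underline344&2\\
3\text{ and }5&8&3\underline35&5\\
44\text{ and }44&10&4\underline34&5\\
44\text{ and a single }4&8&4\underline34&5\\
\bottomrule
\end{array}
\]
Each of these runs determines its underlined gap, so none is taken twice. All weights are now nonnegative.
\end{proof}

Define the kernel $K(t)=\sum_dA_dJ_0(\rho_dt)$, that is,
\begin{align*}
K(t)={}&-9.2J_0(t)+12J_0(\sqrt3\,t)-11J_0(2t)+5J_0(\sqrt7\,t)-10J_0(3t)\\
&+6J_0(\sqrt{13}\,t)-2J_0(4t)+7J_0(\sqrt{21}\,t)+5J_0(\sqrt{31}\,t)+2J_0(7t).
\end{align*}

\begin{proposition}\label{prop:fourier}
Suppose that a coloring of $\mathbb E^2$ has no red $\ell_2$ and no blue $\ell_7$. Then there are a number $p>0$ and a nonnegative Borel measure $\nu$ on $[0,\infty)$, of mass at most $p$, such that $\int K\,d\nu\ge5p$.
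\end{proposition}

\begin{proof}
The isometry group of the plane is solvable, so it has a right-invariant mean $M$. Let $R$ be the red set, and put
\[
\phi(|x-y|)=M\bigl(\gamma\mapsto\one_R(\gamma x)\one_R(\gamma y)\bigr).
\]
By invariance, the right side depends only on $|x-y|$, so $\phi$ is well defined. It is positive definite on the plane, because $\sum_{i,j}c_ic_j\phi(|x_i-x_j|)$ is the mean of $\bigl(\sum_ic_i\one_R(\gamma x_i)\bigr)^2$. Let $p=\phi(0)$. Every copy of $\ell_7$ meets $R$, so $7p\ge1$.

For each isometry $\gamma$, Lemma~\ref{lem:local} applies to $r_n=\one_R(\gamma p_n)$. Take the mean of \eqref{eq:local} over $\gamma$, divide by $N$, and let $N\to\infty$. This gives $\sum_dA_d\phi(\rho_d)\ge5p$. The left side equals $\int K\,d\nu$ for the measure $\nu$ of Theorem~\ref{thm:bessel}.
\end{proof}

\begin{proposition}\label{prop:kernel}
For every $t\ge0$, $K(t)<4.98$.
\end{proposition}

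\begin{proof}
We have $|J_0(x)|\le\sqrt{2/(\pi x)}$ for $x>0$ \cite[Theorem~7.31.2]{Szego}, and $\sum_d|A_d|\rho_d^{-1/2}<45.3$. Hence $K(t)<45.3\sqrt{2/(53\pi)}<4.97$ for $t\ge53$. The interval $[0,53]$ is a finite check, described in Appendix~\ref{app:check}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some coloring had no red $\ell_2$ and no blue $\ell_7$, then Propositions~\ref{prop:fourier} and~\ref{prop:kernel} would give $5p\le\int K\,d\nu\le4.98p$ with $p>0$, a contradiction.
\end{proof}

\section{Open problems}

Whether $\mathbb E^2\to(\ell_2,\ell_8)$ is asked in \cite{HHL}, and our inequality does not decide it. The proof above also leaves the following question.

\begin{problem}
Can Theorem~\ref{thm:main} be proved without any numerical estimate for Bessel functions?
\end{problem}

\appendix

\section{Verification of the kernel bound}\label{app:check}

Differentiating the integral that defines $J_0$ gives $|J_0''|\le1/2$. Therefore
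\[
|K''(t)|\le\frac12\sum_d|A_d|\rho_d^2=362.1<363.
\]
On an interval of length $h$, it follows that $K$ exceeds the larger of its two endpoint values by less than $363h^2/8$. Table~\ref{tab:grid} gives a bound for $K$ at the multiples of $h$ in each of two intervals, and the resulting bound on the whole interval. This completes the proof of Proposition~\ref{prop:kernel}.

\begin{table}[H]
\centering\small
\begin{tabular}{@{}ccccc@{}}
\toprule
interval&$h$&bound at multiples of $h$&interpolation error&bound on interval\\
\midrule
$[0,12]$&$0.04$&$4.9$&$0.073$&$4.973$\\
$[12,53]$&$0.1$&$4.5$&$0.454$&$4.954$\\
\bottomrule
\end{tabular}
\caption{Bounds for $K$ on $[0,53]$.}
\label{tab:grid}
\end{table}

Three decimal places of $J_0$ suffice for this check. We have $K(0)=4.8$, and the only other peaks above $4.5$ lie near $t=3.7$, $4.5$, $5.4$, and $11.4$. Table~\ref{tab:peaks} records the terms at these four points and at $t=18$, the location of the next high peak.

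\begin{table}[H]
\centering\small
\begin{tabular}{@{}crrrrrr@{}}
\toprule
$\rho_d$&$A_d$&$t=3.7$&$t=4.5$&$t=5.4$&$t=11.4$&$t=18$\\
\midrule
$1$&$-9.2$&$-0.399$&$-0.321$&$-0.041$&$-0.090$&$-0.013$\\
$\sqrt3$&$12$&$0.245$&$0.217$&$-0.168$&$0.179$&$0.074$\\
$2$&$-11$&$0.279$&$-0.090$&$-0.203$&$-0.167$&$-0.106$\\
$\sqrt7$&$5$&$-0.231$&$0.026$&$0.127$&$-0.066$&$-0.111$\\
$3$&$-10$&$-0.153$&$0.215$&$-0.189$&$-0.056$&$-0.107$\\
$\sqrt{13}$&$6$&$0.218$&$-0.191$&$0.178$&$-0.108$&$0.028$\\
$4$&$-2$&$0.027$&$-0.013$&$-0.065$&$0.080$&$-0.047$\\
$\sqrt{21}$&$7$&$-0.174$&$0.098$&$0.062$&$0.041$&$0.088$\\
$\sqrt{31}$&$5$&$0.101$&$0.103$&$-0.078$&$0.099$&$0.036$\\
$7$&$2$&$0.157$&$0.108$&$0.100$&$-0.080$&$0.064$\\
\midrule
$K(t)$&&$4.77$&$4.82$&$4.56$&$4.86$&$3.87$\\
\bottomrule
\end{tabular}
\caption{Values of $J_0(\rho_dt)$, to within $0.001$, near the peaks of $K$.}
\label{tab:peaks}
\end{table}

\end{document}
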